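\documentclass[10pt,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\MB}{\int_{\mathcal N}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{Real time thermal photon self-energy at all frequencies and momenta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-loop photon self-energy in blackbody radiation is calculated in the Real Time Formalism (RTF), at temperatures far below the electron mass and without any low-energy expansion. In space and time it is a direction average of products of two Bessel functions with derivatives of one elementary thermal function. Its longitudinal and transverse parts are obtained at every frequency and wave number as single Mellin--Barnes integrals, which extend results known on the light cone or at zero wave number. The retarded self-energy is independent of the contour parameter $\sigma$ and vanishes outside the light cone. In the mixed space it oscillates at the pair threshold, with an envelope given by a time-dependent electron mass shift. We also prove that, at this order, the phase velocity crosses its vacuum value at exactly one frequency. The superluminal transient recently inferred from the Euler--Heisenberg tadpole does not occur.
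\end{abstract}
\maketitle

\section{\textbf{INTRODUCTION}}

Thermal field theory describes how a medium, such as a plasma or the early universe, changes the propagation of particles. The simplest relativistic medium is blackbody radiation at a temperature $T=1/\beta$ far below the electron mass $m$. Its Green's functions can be computed in (1) the imaginary time formalism, (2) the Closed Time Path (CTP) formalism, or (3) Thermo Field Dynamics (TFD). The last two are the cases $\sigma=0$ and $\sigma=\frac12$ of a family of real time contours whose second branch lies at $\im t=-\sigma\beta$ \cite{LvW}. The results may be expressed in momentum space, $P=(p_0,\mathbf p)$, or in the mixed space $(t,\mathbf p)$.

Photons interact through virtual $e^+e^-$ pairs. At low energy the interaction is the Euler--Heisenberg (EH) Lagrangian \cite{HE},
$$\mathcal L_I=\frac{2\alpha^2}{45m^4}\left[(\mathbf E^2-\mathbf B^2)^2+7(\mathbf E\cdot\mathbf B)^2\right].$$
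Its thermal tadpole gives the longitudinal and transverse self-energies and the phase velocity \cite{Tarrach,Thoma},
\begin{equation}\label{EH}
\Pi_L=-\gamma p^2,\qquad \Pi_T=-\gamma(p_0^2+p^2),\qquad v_p=1-\gamma,\qquad \gamma=\frac{44\pi^2}{2025}\frac{\alpha^2T^4}{m^4}.
\end{equation}
Ahmed, Zainuddin, Shah and Ladrem \cite{AZSL} recently studied this tadpole in the mixed space for arbitrary $\sigma$. In place of $\gamma$ they found a polygamma function of $Tt$ that changes sign, so that light would be superluminal for some time. They proposed a calculation free of the low-energy approximation as the next step.

Several results beyond \eqref{EH} are known. On the light cone, Latorre, Pascual and Tarrach \cite{LPT} found the whole low-frequency series and the leading logarithm at high frequency. Dobrynina, Kartavtsev and Raffelt \cite{DKR} computed the refractive index numerically at all frequencies, and general states of the photon gas are treated in \cite{KS}. Off the light cone, Burnier, Laine and Veps\"al\"ainen \cite{BLV} obtained the spectral function at $\mathbf p=0$ in the equivalent heavy-quark problem. At general $P$, the operator expansion has been carried to dimension six \cite{KL}. Two-loop thermal results also exist for massless fermions \cite{massless} and for constant fields \cite{Gies}.

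In this work we compute the entire contribution of the photon gas at order $\alpha^2$, with no restriction on $t$, $p_0$ or $\mathbf p$. To our knowledge the following results are new.
\begin{enumerate}
\item The closed real time form \eqref{W}, which gives every contour component and makes causality explicit.
\item The time dependence \eqref{late} in the mixed space.
\item The two self-energies \eqref{MB}, and hence the dielectric tensor, at all $(p_0,p)$, together with their expansion to all orders in $T$.
\item A proof that the phase velocity crosses $1$ exactly once.
\end{enumerate}
The method is to treat each thermal photon as a plane wave and to use the exact electron propagator in that wave \cite{Volkov}. In momentum space the amplitude for a single wave is contained in the known polarization operator \cite{BMS}. We derive it again because its space-time form is what allows the thermal integral to be done. We do not treat $T\gtrsim m$ or higher orders in $\alpha$.

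\section{\textbf{PROPAGATORS IN THE PHOTON GAS WITHOUT CHEMICAL POTENTIAL}}

We use the metric $(+,-,-,-)$, $e^2=4\pi\alpha$ and $z=(t,\mathbf r)$. The thermal part of the photon propagator is
\begin{equation}\label{Dbeta}
D_\beta^{\mu\nu}(z)=\sum_b\int\frac{d^3q}{(2\pi)^3}\frac{n_B(q)}{q}\,b^\mu b^\nu\cos(Q\cdot z),\qquad n_B(q)=\frac1{e^{\beta q}-1}.
\end{equation}
Here $Q=(q,\mathbf q)$ is null, and $b$ runs over two real polarizations with $b^2=-1$ and $b\cdot Q=0$. This function is analytic for $|\im t|<\beta$. It is added to the vacuum propagator between any two points of the contour.

The two-loop self-energy is an electron loop with one internal photon line. The quantity computed below is the term in which this line is $D_\beta$ and the electron propagators are those of the vacuum. Every other temperature-dependent term at one or two loops contains a Fermi factor smaller than $e^{-m/T}$.

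Consider the classical wave $eA^\mu=b^\mu w$ with $w=\sqrt2\,\kappa\cos(Q\cdot z+\phi)$. Averaged over $\phi$, the covariance of $w$ is $\kappa^2\cos(Q\cdot z)$, which is the integrand of \eqref{Dbeta}. Let $F$ be the coefficient of $\kappa^2$ in the electron loop in this wave, averaged over $\phi$ and $b$. The required two-loop term is then
\begin{equation}\label{avg}
\langle F\rangle_\beta=\frac{4\alpha}{\pi}\int_0^\infty dq\,q\,n_B(q)\int\frac{d\Omega_{\mathbf q}}{4\pi}\,F .
\end{equation}

To write the electron propagator, put $\rho=\sqrt{r^2-t^2}$ with $\re\rho>0$, and define
\begin{equation}\label{Delta}
\Delta_n=\int_0^\infty\frac{ds\,s^n}{(4\pi s)^2}\,e^{-\rho^2/4s-sM^2}=\frac1{8\pi^2}\Big(\frac{\rho}{2M}\Big)^{n-1}K_{n-1}(M\rho),
\end{equation}
where $K_n$ is the modified Bessel function. These functions satisfy
\begin{equation}\label{rec}
\partial_\mu\Delta_n=\tfrac12z_\mu\Delta_{n-1},\qquad \partial_{M^2}\Delta_n=-\Delta_{n+1},\qquad \tfrac14\rho^2\Delta_{n-2}=M^2\Delta_n+(2-n)\Delta_{n-1}.
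\end{equation}
For two points with $z=z_1-z_0$, let $w_1,w_0$ be the values of $w$ at these points, and let a bar denote the mean along the segment between them. We set
\begin{gather*}
\varphi=Q\cdot z,\qquad \ell^\mu=Q^\mu/\varphi,\qquad \hat b=b-(b\cdot z)\,\ell,\\
\Sigma=\overline{w^2}-\bar w^2,\qquad \xi=\tfrac12(w_1+w_0)-\bar w,\qquad \delta=\tfrac12(w_1-w_0).
\end{gather*}
Then $\ell^2=\hat b\cdot\ell=\hat b\cdot z=0$, $\ell\cdot z=1$ and $\hat b^2=-1$. Schwinger's form of the Volkov propagator \cite{Volkov} is
$$S(z_1,z_0)=(i\slashed\partial-e\slashed A+m)\,e^{-i\bar w\,b\cdot z}\big[\Delta_0-2i\delta\,\Delta_1\slashed\ell\slashed{\hat b}\big],\qquad M^2=m^2+\Sigma,$$
with the operator acting at $z_1$ and $\rho^2=-z^2+i0$. The operator $i\partial_\mu-eA_\mu$ multiplies the exponential by $-(\xi+\delta)\hat b_\mu$, and $\partial_\mu\Sigma=\ell_\mu[(\xi+\delta)^2-\Sigma]$. Using \eqref{rec} and $\slashed\ell\slashed\ell=0$ we find
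\begin{equation}\label{S}
S=e^{-i\bar w\,b\cdot z}\big[m\Delta_0+i\slashed V-\xi\Delta_0\slashed{\hat b}+\delta\Delta_0\Upsilon-2im\delta\Delta_1\slashed\ell\slashed{\hat b}\big],
\end{equation}
where
$$V=\tfrac12\Delta_{-1}z+\Lambda\Delta_1\ell,\qquad \Lambda=\Sigma-\xi^2+\delta^2,\qquad \Upsilon=\tfrac12[\slashed z,\slashed\ell]\,\slashed{\hat b}.$$

\section{\textbf{THERMAL INTERACTION OF THE PHOTON GAS AT ANY ENERGY}}

A plane wave creates no pairs, so the current correlator in the wave is
$$\langle j^\mu(z_1)j^\nu(z_0)\rangle=-e^2\operatorname{tr}\big[\gamma^\mu S(z_1,z_0)\gamma^\nu S(z_0,z_1)\big]$$
for $t>0$. It extends to all real $t$ as a boundary value from $\im t<0$.

The averages over $\phi$ of $\Sigma$, $\Lambda$, $\xi^2+\delta^2$ and $4\delta^2$ are $\kappa^2s_0,\dots,\kappa^2s_3$. With $\vartheta=\varphi\,\partial_\varphi$, they are
\begin{equation}\label{si}
\begin{aligned}
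s_0&=1-\frac{2(1-\cos\varphi)}{\varphi^2},& s_1&=\tfrac12(\vartheta^2+\vartheta+2)s_0,\\
s_2&=(\vartheta+1)s_0,& s_3&=(\vartheta+1)(\vartheta+2)s_0 .
\end{aligned}
\end{equation}
These averages and the trace are evaluated in Appendix \ref{A}. The averaged coefficient of $\kappa^2$ in the correlator is $-4e^2X^{\mu\nu}$, where now $M=m$ and
\begin{equation}\label{X}
\begin{aligned}
X^{\mu\nu}={}&-s_0\big[(4m^2\Delta_0\Delta_1+2\Delta_0^2)g^{\mu\nu}+\Delta_{-1}\Delta_0z^\mu z^\nu\big]+s_1\Delta_{-1}\Delta_1(Z^{\mu\nu}-g^{\mu\nu})\\
&+s_2\Delta_0^2(Z^{\mu\nu}+\rho^2\ell^\mu\ell^\nu)+2m^2s_3\Delta_1^2\ell^\mu\ell^\nu,\qquad Z^{\mu\nu}=z^\mu\ell^\nu+\ell^\mu z^\nu .
\end{aligned}
\end{equation}
This takes the place of the traced four-photon vertex of the EH theory.

The retarded self-energy is $\Pi^{\mu\nu}(z)=-i\Theta(t)\langle[j^\mu(z),j^\nu(0)]\rangle$. As in \cite{Thoma}, we put $\Pi_L=\Pi^{00}$ and $\Pi_T=\frac12(\delta^{ij}-\hat p^i\hat p^j)\Pi^{ij}$.

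At small Euclidean $z$ we have $X=O(|z|^{-2}\ln|z|)$, because $s_i=O(\varphi^2)$. So $X$ is locally integrable and needs no subtraction. A Pauli--Villars partner has the same form with a large mass, and by \eqref{AN} below it tends to zero. Hence there are no contact terms.

Current conservation leaves two tensors. With $\nu=P\cdot Q$,
\begin{gather}
\Pi^{\mu\nu}(P)=-\frac\alpha\pi\big\langle\cA\,E^{\mu\nu}+\cB\,R^\mu R^\nu\big\rangle_\beta,\label{dec}\\
E^{\mu\nu}=-g^{\mu\nu}+\frac{P^\mu Q^\nu+Q^\mu P^\nu}{P\cdot Q}-\frac{P^2Q^\mu Q^\nu}{(P\cdot Q)^2},\qquad R^\mu=\frac{P^2Q^\mu}{P\cdot Q}-P^\mu.\notag
\end{gather}
The Fourier transform is done in Appendix \ref{B1}. For small $\nu$ it gives $\cA=\sum\cA_N(2\nu)^N$ and $\cB=\sum\cB_N(2\nu)^N$, summed over $N=2,4,\dots$, with
\begin{equation}\label{AN}
\begin{aligned}
\cA_N&=\frac{\frac12(N^2+N+2)I_{N-1,N}-N(N+1)I_{N,N}+4Nm^2I_{N,N+1}}{N(N+1)(N+2)},\\
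\cB_N&=\frac{4I_{N+1,N+1}}{(N+1)(N+2)} .
\end{aligned}
\end{equation}
Here, with $a=x(1-x)$ and $\cM=m^2-aP^2$,
$$I_{j,l}=\int_0^1\frac{a^j\,dx}{\cM^l}=\frac{\Gamma(j+1)^2}{\Gamma(2j+2)\,m^{2l}}\;{}_2F_1\Big(l,j+1;j+\tfrac32;\frac{P^2}{4m^2}\Big).$$
These formulas also define $\cA_N$ and $\cB_N$ for complex $N$. We write $\cC=\cA-P^2\cB$ and $\cC_N=\cA_N-P^2\cB_N$.

\section{\textbf{RESULTS AND DISCUSSION}}

\subsection*{Self-energy in real time}
Put $u=t-\hat{\mathbf q}\cdot\mathbf r$. Then $\varphi=qu$, and $\ell=(1,\hat{\mathbf q})/u$ does not depend on $q$. Expanding $n_B$ in exponentials gives
$$\int_0^\infty dq\,n_B\,\frac{2(1-\cos qu)}{q}=\sum_{j\ge1}\ln\Big(1+\frac{T^2u^2}{j^2}\Big)=\ln\frac{\sinh\pi Tu}{\pi Tu}.$$
The energy integral in \eqref{avg} therefore turns $s_0$ into
\begin{equation}\label{f}
f_0(u)=\frac{\pi^2T^2}{6}-\frac1{u^2}\ln\frac{\sinh\pi Tu}{\pi Tu}.
\end{equation}
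It turns $s_1,s_2,s_3$ into the functions $f_1,f_2,f_3$ obtained from $f_0$ by the operators in \eqref{si}, with $\vartheta=u\partial_u$. Inserting \eqref{Delta} in \eqref{X}, the two-loop photon-gas term $W^{\mu\nu}$ of $\langle j^\mu(z)j^\nu(0)\rangle$ is
\begin{equation}\label{W}
\boxed{\begin{aligned}
W^{\mu\nu}(z)=\frac{4\alpha^2m^2}{\pi^4\rho^2}\int\frac{d\Omega_{\mathbf q}}{4\pi}\Big\{&f_0\,m\rho K_1\Big[(K_0+K_2)g^{\mu\nu}+2K_2\frac{z^\mu z^\nu}{\rho^2}\Big]\\
&-f_1K_0K_2\,(Z^{\mu\nu}-g^{\mu\nu})\\
&-f_2K_1^2\,(Z^{\mu\nu}+\rho^2\ell^\mu\ell^\nu)-\tfrac12f_3K_0^2\,\rho^2\ell^\mu\ell^\nu\Big\}
\end{aligned}}
\end{equation}
where every Bessel function has argument $m\rho$. No expansion in $mt$, $mr$, $Tt$ or $Tr$ has been made. The same formula holds for any homogeneous unpolarized gas, with $f_0=\int dq\,q\,n(\mathbf q)s_0(qu)$.

The function $f_0$ is even, analytic for $|\im u|<\beta$, and $O(u^2)$ at the origin. So $W$ is even in $z$, symmetric in $\mu,\nu$, and analytic for $0<|\im t|<\beta$. Let $\cW(t)=\int d^3r\,e^{-i\mathbf p\cdot\mathbf r}W(t,\mathbf r)$ be its mixed space form, and let $\cW_\mp=\cW(t\mp i0)$. A point on the second branch has time $t-i\sigma\beta$, which gives the contour components in Table 1.

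\begin{table}[h]
\centering
\begin{tabular}{||c|c|c|c||}
\hline
component & $0<\sigma<1$ & $\sigma=0$ (CTP) & $\sigma=\frac12$ (TFD)\\ \hline\hline
$12$ & $\cW(t+i\sigma\beta)$ & $\cW_+$ & $\cW(t+i\beta/2)$\\ \hline
$21$ & $\cW(t-i\sigma\beta)$ & $\cW_-$ & $\cW(t-i\beta/2)$\\ \hline
$11$ & \multicolumn{3}{c||}{$\Theta(t)\cW_-+\Theta(-t)\cW_+$}\\ \hline
$22$ & \multicolumn{3}{c||}{$\Theta(t)\cW_++\Theta(-t)\cW_-$}\\ \hline\hline
retarded $\Pi$ & \multicolumn{3}{c||}{$-i\Theta(t)(\cW_--\cW_+)$}\\ \hline
\end{tabular}
\medskip
\caption{Photon-gas term of the contour-ordered current correlator, and the retarded self-energy. For $\sigma\ge\frac12$ the off-diagonal entries are themselves exponentially small, and the omitted Fermi terms compete with them.}
\end{table}

For real $|t|<r$, the right side of \eqref{W} is analytic in $t$, so its two boundary values agree. Hence
\begin{equation}\label{causal}
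\Pi^{\mu\nu}(t,\mathbf r)=0\quad\text{unless}\quad t\ge r .
\end{equation}
The thermal correction to the retarded photon propagator at this order is the convolution of $\Pi$ with two free retarded propagators. All three are supported in the forward light cone, and so is their convolution. No signal outruns light in vacuum.

\subsection*{Time dependence in the mixed space}
Let $E_p=\sqrt{p^2+4m^2}$. For $mt\to\infty$, with $Tt$ and $p/m$ fixed, Appendix \ref{B2} gives
\begin{equation}\label{late}
\boxed{\begin{Bmatrix}\Pi_T(t,\mathbf p)\\ \Pi_L(t,\mathbf p)\end{Bmatrix}=\frac{8\sqrt2\,\alpha^2m\,\bar f}{\pi^{3/2}\sqrt{E_pt}}\left[\begin{Bmatrix}1\\ p^2/4m^2\end{Bmatrix}\sin\Big(E_pt+\frac\pi4\Big)+O\Big(\frac1{mt}\Big)\right]}
\end{equation}
where $\bar f=\frac12\int_{-1}^1dc\,f_0(t-cpt/E_p)$. This is the change of the one-loop vacuum kernel under the mass shift $\delta m^2=4\alpha\bar f/\pi$. At $p=0$,
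$$\delta m^2\simeq\frac{\pi^3\alpha T^4t^2}{45}\quad(Tt\ll1),\qquad \delta m^2\to\frac{2\pi\alpha T^2}{3}\quad(Tt\to\infty).$$
The second value is the known thermal mass shift of a free electron \cite{DH}. Equation \eqref{late} shows how the pair acquires it over a time of order $\beta$. It describes the term of order $\alpha^2$, and so omits the Coulomb interaction within the pair.

We can now compare with \cite{AZSL}. Both ends of the tadpole propagator meet at one vertex, so the loop integral is the propagator at time zero. Accordingly, the mixed space form of \eqref{EH} is $\Pi_L=-\gamma p^2\delta(t)$ and $\Pi_T=-\gamma[p^2\delta(t)-\delta''(t)]$. In \cite{AZSL} the loop propagator is instead evaluated at the external time. The resulting function,
$$\int_0^\infty dq\,q^3n_B\cos qt=\tfrac12\,\partial_t^4\big[t^2f_0(t)\big],$$
is proportional to the autocorrelation of the thermal electric field. It is not a self-energy, and its change of sign is not a change of velocity. The time scale $\beta$ does appear in the self-energy, but as the envelope of a fast oscillation that the EH vertex cannot resolve.

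\subsection*{Dielectric tensor}
Let $c$ be the cosine of the angle between $\mathbf p$ and $\mathbf q$, and let $v=\nu/q=p_0-pc$. Then
$$E^{00}=\frac{p^2(1-c^2)}{v^2},\qquad (R^0)^2=p^2-P^2E^{00},\qquad E^\mu{}_\mu=-2,\qquad R^2=-P^2.$$
Since $\Pi^\mu{}_\mu=-2\Pi_T-P^2\Pi_L/p^2$, equation \eqref{dec} gives
\begin{equation}\label{LT}
\Pi_L=-\frac{\alpha p^2}{\pi}\Big\langle\cB+\frac{1-c^2}{v^2}\,\cC\Big\rangle_\beta,\qquad
\Pi_T=-\frac{\alpha}{\pi}\Big\langle\cA-\frac{P^2(1-c^2)}{2v^2}\,\cC\Big\rangle_\beta .
\end{equation}
We use the abbreviation
$$\MB F=\int_{3/2-i\infty}^{3/2+i\infty}\frac{F(N)\,dN}{4i\sin(\pi N/2)} .$$
For $\im p_0>0$, Appendix \ref{B1} shows that $\cA=-\MB\cA_N(-2i\nu)^N$, and likewise for $\cB$, with absolutely convergent integrals. The $q$ integral in \eqref{LT} is then $\Gamma(N+2)\zeta(N+2)T^{N+2}$. With $k_\pm=-i(p_0\pm p)$, the angular integrals are
\begin{align*}
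U_N&=\frac12\int_{-1}^1dc\,(-iv)^N=\frac{k_+^{N+1}-k_-^{N+1}}{(N+1)(k_+-k_-)},\\
V_N&=\frac12\int_{-1}^1dc\,(1-c^2)(-iv)^{N-2}=\frac{2U_N-k_+^N-k_-^N}{N(N-1)p^2}.
\end{align*}
Therefore
\begin{equation}\label{MB}
\boxed{\begin{Bmatrix}\Pi_L/p^2\\ \Pi_T\end{Bmatrix}=\frac{4\alpha^2T^2}{\pi^2}\MB\Gamma(N+2)\zeta(N+2)(2T)^N\begin{Bmatrix}\cB_NU_N-\cC_NV_N\\ \cA_NU_N+\frac12P^2\cC_NV_N\end{Bmatrix}}
\end{equation}
for all $\mathbf p$ and all $\im p_0>0$. Real frequencies are boundary values. The dielectric functions, apart from the vacuum polarization, are $\varepsilon_L=1-\Pi_L/p^2$ and $\varepsilon_T=1-\Pi_T/p_0^2$.

For real $P$ with $P^2<4m^2$, the integral \eqref{MB} converges as it stands. Indeed $\cM>0$, and up to powers of $|N|$ the factor $\Gamma(N+2)/\sin(\pi N/2)$ decays like $e^{-\pi|\im N|}$, while $U_N$ and $V_N$ grow at most like $e^{\pi|\im N|/2}$. We may then move the contour to the right. Each pole $N=2,4,\dots$ contributes $(-1)^{N/2+1}F(N)$, where $F$ is the function under $\MB$. This gives the term of order $T^{N+2}$ with its exact dependence on $P$. Stopping at the pole $N$ leaves a remainder $O(T^{N+4})$.

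At small $P$ the first pole has $\cA_2=\cC_2=11/(360m^4)$, $U_2=-(p_0^2+p^2/3)$ and $V_2=\frac23$. It reproduces \eqref{EH}.

\subsection*{Velocity of light}
The refractive index is $n(\omega)=1-\Pi_T(\omega,\omega)/2\omega^2$ at this order, and $v_p=1/\re n$. Setting $P^2=0$ in \eqref{AN} and \eqref{MB} gives
\begin{gather}
n-1=-\frac{2\alpha^2T^2}{\pi^2\omega^2}\MB h(N)\,(-i\Omega)^N,\qquad \Omega=\frac{4\omega T}{m^2},\label{n}\\
h(N)=\Big(\frac1{N^2}+\frac1N+\frac2{N+1}-\frac2{N+2}\Big)\frac{\Gamma(N+1)^3\zeta(N+2)}{\Gamma(2N+2)} .\notag
\end{gather}
The poles on the right give a real asymptotic series,
\begin{equation}\label{low}
n-1\sim\frac{44\pi^2}{2025}\frac{\alpha^2T^4}{m^4}+\frac{1664\pi^4}{212625}\frac{\alpha^2\omega^2T^6}{m^8}+\cdots,
\end{equation}
whose terms shown agree with \cite{LPT}. On the left there is a triple pole at $N=0$, followed by a pole of order four at $N=-1$. They give, for $\Omega\to\infty$,
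\begin{equation}\label{high}
n-1=-\frac{\alpha^2T^2}{6\omega^2}\Big[\mathcal L^2+5-\frac{\pi^2}{12}+(\ln\zeta)''(2)+O\Big(\frac{\ln^3\Omega}{\Omega}\Big)\Big],
\end{equation}
where $\mathcal L=\ln\Omega-i\pi/2-1-\gamma_E+\zeta'(2)/\zeta(2)$. The leading $\ln^2\Omega$ is that of \cite{LPT}, and the logarithmic law for the absorption goes back to \cite{GS}.

Between these limits the following holds, as proved in Appendix \ref{B3}:
\begin{equation}\label{arg}
\boxed{\arg\,[n(\omega)-1]\ \text{increases strictly from $0$ to $\pi$ as $\omega$ goes from $0$ to $\infty$.}}
\end{equation}
There is thus exactly one frequency $\omega_*$ at which $v_p=1$. The phase velocity is below $1$ for all $\omega<\omega_*$ and above $1$ for all $\omega>\omega_*$. The numerical curve of \cite{DKR} has its zero at $\omega_*\approx2.31\,m^2/T$, which is about $2.6\times10^{15}$ eV for the Cosmic Microwave Background. So in the whole domain of the EH theory, $\omega T\ll m^2$, the photon gas slows light down. The excess above $\omega_*$ is the usual behaviour of a dielectric above its absorption band, and by \eqref{causal} it carries no signal.

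\section{\textbf{CONCLUSION}}

We have obtained the photon-gas term of the two-loop self-energy with its full dependence on the electron mass. It is given in real time by \eqref{W} and at every frequency and wave number by \eqref{MB}. The EH tadpole is the small-momentum limit of the first pole of \eqref{MB}. The response is causal and independent of $\sigma$, and its time dependence is the threshold oscillation \eqref{late}. The phase velocity depends on frequency and not on time, and it crosses the vacuum value once.

These statements concern order $\alpha^2$ without thermal electrons. Thermal electrons take over at sufficiently low frequency through their plasma mass, and higher orders in $\alpha$ matter near the pair threshold and at extremely high energy. Both effects lie outside this calculation.

\appendix
\section{}\label{A}

We derive \eqref{si} and \eqref{X}. Let $\chi$ be the phase of the wave at the midpoint of the segment, and let $J=(2/\varphi)\sin(\varphi/2)$. Then
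$$\bar w=\sqrt2\kappa J\cos\chi,\qquad \xi=\sqrt2\kappa\Big(\cos\frac\varphi2-J\Big)\cos\chi,\qquad \delta=-\sqrt2\kappa\sin\frac\varphi2\,\sin\chi .$$
In units of $\kappa^2$, the averages of $\Sigma$, $\xi^2$, $\delta^2$ and $\xi\delta$ are $1-J^2$, $(\cos\frac\varphi2-J)^2$, $\sin^2\frac\varphi2$ and $0$. Together with $\vartheta J=\cos\frac\varphi2-J$, they give \eqref{si}.

Exchanging $z_1$ and $z_0$ reverses $z$, $\ell$ and $\delta$. In \eqref{S} this inverts the phase factor and reverses only the terms $i\slashed V$ and $\delta\Delta_0\Upsilon$. Let $\hat b'$ be the second polarization. The matrix $\Upsilon$ has square $-1$, commutes with $\slashed z$, $\slashed\ell$ and $\slashed{\hat b}$, and anticommutes with $\slashed{\hat b}{}'$. Hence
$$\tfrac14\operatorname{tr}[\gamma^\mu\Upsilon\gamma^\nu\Upsilon]=-g^{\mu\nu}-2\hat b'^\mu\hat b'^\nu,\qquad
\tfrac14\operatorname{tr}[\gamma^\mu\slashed\ell\slashed{\hat b}\gamma^\nu\slashed\ell\slashed{\hat b}]=-2\ell^\mu\ell^\nu .$$
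The cross terms between different structures in \eqref{S} vanish or cancel in pairs, except for one proportional to $\xi\delta$, whose average is zero. What remains of $\frac14\operatorname{tr}[\gamma^\mu S\gamma^\nu S]$ is
\begin{multline*}
m^2\Delta_0^2g^{\mu\nu}+2V^\mu V^\nu-V^2g^{\mu\nu}+8m^2\delta^2\Delta_1^2\ell^\mu\ell^\nu\\
+\Delta_0^2\big[\xi^2(g^{\mu\nu}+2\hat b^\mu\hat b^\nu)+\delta^2(g^{\mu\nu}+2\hat b'^\mu\hat b'^\nu)\big].
\end{multline*}
The polarization average of each round bracket is the metric on the plane spanned by $z$ and $\ell$, namely $Z^{\mu\nu}+\rho^2\ell^\mu\ell^\nu$. To second order in $\kappa$, the mass shift replaces $\Delta_n$ by $\Delta_n-\Sigma\Delta_{n+1}$. Using $\frac14\rho^2\Delta_{-1}=m^2\Delta_1+\Delta_0$ we arrive at \eqref{X}.

As a check, \eqref{rec} and $\partial_\mu\ell^\nu=-\ell_\mu\ell^\nu$ give
\begin{multline*}
\partial_\mu X^{\mu\nu}=z^\nu\Delta_{-1}\Delta_0\,[s_2-(\vartheta+1)s_0]\\
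+\ell^\nu\big\{2m^2\Delta_0\Delta_1[s_3-2s_1-2\vartheta s_0]+\Delta_0^2[(\vartheta+2)s_2-2s_1-2\vartheta s_0]\big\}.
\end{multline*}
Each square bracket vanishes by \eqref{si}.

\section{}
\subsection{Fourier transform}\label{B1}
For fixed $Q$, choose a frame in which $Q$ is small and take $P$ small. No pair can then be produced, the retarded and time-ordered transforms agree, and the $z$ integral can be Wick rotated. Let $d$ satisfy $d^2=-1$ and $d\cdot P=d\cdot Q=0$. The contractions of \eqref{dec} with $dd$ and $QQ$ isolate $\cA$ and $\nu^2\cB$. From \eqref{X},
\begin{align*}
d_\mu d_\nu X^{\mu\nu}&=s_0\big[4m^2\Delta_0\Delta_1+2\Delta_0^2-(d\cdot z)^2\Delta_{-1}\Delta_0\big]+s_1\Delta_{-1}\Delta_1,\\
Q_\mu Q_\nu X^{\mu\nu}&=-s_0\varphi^2\Delta_{-1}\Delta_0 .
\end{align*}
Insert \eqref{Delta} with proper times $x\tau$ and $(1-x)\tau$. The $z$ integral is Gaussian, with mean $-2ia\tau P$ and covariance $-2a\tau g^{\mu\nu}$, and it leaves the measure
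$$-\frac{i}{16\pi^2}\,dx\,\frac{d\tau}{\tau}\,e^{-\tau\cM}.$$
Because $Q^2=d\cdot Q=0$, it replaces $\varphi$ by $-2ia\tau\nu$ and $(d\cdot z)^2$ by $2a\tau$. After symmetrizing in $x\leftrightarrow1-x$, the products $\Delta_0^2$, $\Delta_0\Delta_1$, $\Delta_{-1}\Delta_0$ and $\Delta_{-1}\Delta_1$ become $1$, $\tau/2$, $1/(2a\tau)$ and $1/(2a)-1$. Thus
\begin{align*}
\cA&=-\int_0^1dx\int_0^\infty\frac{d\tau}\tau\,e^{-\tau\cM}\Big[(2m^2\tau+1)s_0+\Big(\frac1{2a}-1\Big)s_1\Big],\\
\cB&=-\int_0^1dx\int_0^\infty d\tau\,e^{-\tau\cM}\,2a\,s_0 .
\end{align*}
Now $s_0=-2\sum_{N=2,4,\dots}(2a\tau\nu)^N/(N+2)!$, and $\vartheta$ acts on each term as $N$. Integrating over $\tau$ gives \eqref{AN}.

The rational factors in \eqref{AN} are the moments $\int_0^1d\lambda\,\lambda^{N-1}(\cdots)$ of $1-2\lambda+2\lambda^2$, $\lambda^2$ and $\lambda(1-\lambda)$. The series therefore sum to
\begin{equation}\label{lam}
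\begin{Bmatrix}\cA\\ \cB\end{Bmatrix}=\int_0^1dx\int_0^1\frac{d\lambda}\lambda
\begin{Bmatrix}\frac{1-2\lambda+2\lambda^2}{2a}-\lambda^2+\frac{4m^2}{\cM}\lambda(1-\lambda)\\[2pt] \frac{4a}{\cM}\lambda(1-\lambda)\end{Bmatrix}\frac{y^2}{1-y^2},\qquad y=\frac{2a\lambda\nu}{\cM}.
\end{equation}
For $\im p_0>0$ we have $\cM\ne0$ and
$$\im(v\cM^*)=\im p_0\,\big[m^2+a\,(|p_0|^2+p^2-2pc\re p_0)\big]>0,$$
so $\im y>0$. Thus \eqref{lam} is analytic there, as is the retarded function. They agree at small $P$, and hence everywhere in the half-plane. Finally,
\begin{equation}\label{basic}
\MB Y^N=\frac{Y^2}{1+Y^2},\qquad |\arg Y|<\frac\pi2 .
\end{equation}
Taking $Y=-iy$ in \eqref{lam} and integrating over $\lambda$ and $x$ gives $\cA=-\MB\cA_N(-2i\nu)^N$, and likewise for $\cB$. At fixed $P$, $|\arg Y|$ is bounded away from $\pi/2$ uniformly in $x$ and $c$, so all integrals converge absolutely.

The discontinuity of \eqref{lam} provides an independent check. For $P^2<4m^2<(P+Q)^2$, put
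$$x_B=-\frac{P^2}{2\nu},\quad \bar x=1-x_B,\quad \varrho=\frac{m^2}{2\nu},\quad \upsilon=\sqrt{1-\frac{4\varrho}{\bar x}},\quad L=\ln\frac{1+\upsilon}{1-\upsilon}.$$
The pole at $y=1$ sets $\lambda=x_B+\varrho/a$, and the $x$ integral gives
\begin{align*}
\tfrac2\pi\im\cA&=(x_B^2+\bar x^2+4\varrho\bar x-8\varrho^2)L-\big[(1-2x_B)^2+4\varrho\bar x\big]\upsilon,\\
\tfrac2\pi\im\cB&=\frac2\nu\,(\bar x\upsilon-2\varrho L).
\end{align*}
Up to normalization these are the transverse and longitudinal box structure functions of the photon \cite{Budnev}. At $P^2=0$ the first reduces to the Breit--Wheeler formula. At $\mathbf p=0$, the combination $2\im\cA+P^2\im\cB$ reproduces the absorption term in Eq.~(4.7) of \cite{BLV}.

\subsection{Late times}\label{B2}
Put $\mathbf r=t\boldsymbol\eta$ in the integral for $\cW_-$. The radial contour passes above the branch point $\eta=1$. We lift it smoothly in a small fixed neighbourhood of that point, keeping $Tt\im\eta<1$ so that the $f_i$ remain analytic. If the neighbourhood is small enough, $2m\re\sqrt{\eta^2-1}\ge p\im\eta$ on the lifted part.

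On the whole contour $|m\rho|$ is now bounded below by a multiple of $mt$. The large-argument expansion of $K_n$ applies uniformly, and the term in $f_0$ dominates \eqref{W} by a factor $m\rho$:
$$W^{\mu\nu}\simeq\frac{4\alpha^2m^2}{\pi^3\rho^2}\,e^{-2m\rho}\Big(g^{\mu\nu}+\frac{z^\mu z^\nu}{\rho^2}\Big)\int\frac{d\Omega_{\mathbf q}}{4\pi}f_0(u).$$
The same limit of the one-loop vacuum term shows that this is $\delta m^2\,\partial_{m^2}$ of it, with $\delta m^2=(4\alpha/\pi)\int f_0\,d\Omega_{\mathbf q}/4\pi$.

The exponent $-2m\rho-i\mathbf p\cdot\mathbf r$ has nonpositive real part on the contour and decays linearly at infinity. Its only stationary point is $\mathbf r=\mathbf pt/E_p$, where $\rho=2imt/E_p$ and the exponent equals $-iE_pt$. The Gaussian integral there is $(\pi\rho/m)^{3/2}\,2m/E_p$. The method of stationary phase \cite{Hor} gives, with $P_*=(E_p,\mathbf p)$,
$$\cW_-^{\mu\nu}=\frac{4\sqrt2\,\alpha^2m\,\bar f}{\pi^{3/2}\sqrt{E_pt}}\,e^{-iE_pt-i\pi/4}\Big[g^{\mu\nu}-\frac{P_*^\mu P_*^\nu}{4m^2}+O\Big(\frac1{mt}\Big)\Big].$$
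For the longitudinal and transverse components $\cW_+=\cW_-^*$, so $\Pi=2\im\cW_-$ at $t>0$. This is \eqref{late}.

\subsection{Uniqueness of the crossing}\label{B3}
We prove \eqref{arg} by a monotone-ratio argument of the kind used in total positivity \cite{Karlin}. We need Pr\'ekopa's theorem \cite{Prekopa}: integrating a log-concave function over some of its variables gives a log-concave function. In particular, convolutions of log-concave functions are log-concave.

For $\re N>0$ we have $h(N)=\int_{\mathbb R}d\tau\,e^{-N\tau}G(\tau)$, where $G=G_1*G_2$ and
\begin{align*}
G_1(\tau)&=\Theta(\tau)\,(\tau+1+2e^{-\tau}-2e^{-2\tau}),\\
G_2(\tau)&=2e^{-\tau}\int_{\mathbb R}d\eta\;H(4e^{-\tau}\cosh^2\eta),\qquad H(k)=-\ln(1-e^{-k}).
\end{align*}
The transform of $G_1$ is the rational factor of $h$. The remaining factor equals $\int_0^1dx\int_0^\infty dk\,(ak)^NH(k)$. The substitutions $ak=e^{-\tau}$ and $2x-1=\tanh\eta$ show that this is the transform of $G_2$.

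\emph{$G_1$ is log-concave.} For $\tau\geq0$ put $j=e^{-\tau}$. Then $G_1'=1-2j+4j^2\ge\frac34$ and $G_1''=2j(1-4j)$, so only $j<\frac14$ needs attention. There $\tau\le\ln8-1+1/(8j)$ gives $G_1\le2.6+1/(8j)$. Hence
$$G_1G_1''\le(1-4j)(5.2\,j+0.25)\le\frac{1.55^2}{5.2}<\frac9{16}\le G_1'^2 .$$

\emph{$G_2$ is log-concave.} The function $k/(e^k-1)$ is log-concave in $\ln k$, because its logarithmic slope $1-k/(1-e^{-k})$ decreases. Its tail integral with respect to $\ln k$ is $H$. So $\ln H$ is a concave and decreasing function of $\ln k$. In $G_2$, the variable $\ln k=\ln4-\tau+2\ln\cosh\eta$ is convex in $(\tau,\eta)$. The integrand is therefore jointly log-concave, and Pr\'ekopa's theorem applies.

Thus $G$ is positive, smooth and log-concave. Inserting its transform in \eqref{n} and using \eqref{basic}, with $s=\ln\Omega$,
$$n-1=\frac{2\alpha^2T^2}{\pi^2\omega^2}\int_{\mathbb R}\frac{G(s+\tau)\,d\tau}{e^{2\tau}-1-i0}.$$
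It follows that $\im n>0$, and that
$$\cot\arg(n-1)=\frac2\pi\,\mathrm{PV}\!\int_{\mathbb R}\frac{d\tau}{e^{2\tau}-1}\,\frac{G(s+\tau)}{G(s)} .$$
By log-concavity, $G(s+\tau)/G(s)$ is nonincreasing in $s$ for $\tau>0$ and nondecreasing in $s$ for $\tau<0$. The kernel has the sign of $\tau$, so the right side is nonincreasing in $s$.

If it took the same value at $s_1<s_2$, then $G(\tau+s_2-s_1)/G(\tau)$ would be constant in $\tau$. The transform of $G$ would then be a two-sided geometric series and would diverge for every $N$, which is false. So the decrease is strict. The limits $0$ and $\pi$ follow from \eqref{low} and \eqref{high}. This proves \eqref{arg}.

\end{document}
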